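# A short sieve proof of the improving and maximal inequalities for primes in progressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giannitsi, Lacey, Mousavi and Rahimi proved $\ell^r$-improving and maximal inequalities for averages along the primes in a progression $b \bmod y$, with constants independent of the progression. We give one short, self-contained proof of both. It uses no theorem on the distribution of primes and no estimate for exponential sums over primes. The constants are effective, and the required length of the average drops from $\exp(Cy^\delta)$ to $y^{1+\eta}$.

## 1. Introduction

For coprime integers $b$ and $y\ge 1$, and $f:\mathbb Z\to\mathbb C$, put
$$
A_{N,y,b}f(x)=\frac{\phi(y)}{N}\sum_{\substack{1\le n<N\\ n\equiv b \ (\mathrm{mod}\ y)}}\Lambda(n)f(x-n).
$$
Here $\Lambda$ is the von Mangoldt function and $\phi$ is Euler's function. We write $\|\cdot\|_r$ for the norm of $\ell^r(\mathbb Z)$, and $r'=r/(r-1)$.

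### Known results

Giannitsi, Lacey, Mousavi and Rahimi [GLMR, Theorems 1.1 and 1.2] proved that
$$
\|A_{N,y,b}f\|_{r'}\le C_r\,(y/N)^{1/r-1/r'}\|f\|_r\qquad(1<r<2,\ N>N_{r,y}),\tag{1}
$$
$$
\Big\|\sup_{N>N_{r,y}}|A_{N,y,b}f|\Big\|_r\le C_r\|f\|_r\qquad(1<r<\infty),\tag{2}
$$
with $C_r$ independent of $y$ and $b$. Their threshold in (1) is $N_{r,y}=\exp(C_{r,\delta}\,y^\delta)$ for any $\delta>0$, and their bounds are ineffective. Their proof uses:

- the Siegel–Walfisz theorem and the Balog–Perelli bound for exponential sums over primes in progressions;
- a major and minor arc approximation, organised by a height adapted to $y$;
- progression versions of Ramanujan's sum, of Cohen's identity and of a moment inequality of Bourgain;
- a multi-frequency maximal inequality.

I know of no other proof that is uniform in $y$.

For $y=1$, inequality (2) is due to Bourgain [B1] for a range of $r$ and to Wierdl [W] for all $r>1$; see also [MT]. Hong and Wang [HW] recently simplified the analytic part of Wierdl's proof, keeping his circle method approximation. For $y=1$, inequality (1) is due to Han, Krause, Lacey and Yang [HKLY], with endpoint versions in [LMR]. These proofs also use the circle method.

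A shorter argument for (1) with $y=1$ is proposed in [M, §4]. As I read the arXiv version, it applies its Lemma 4.1 at levels outside the range of that lemma. It does not treat progressions or maximal functions.

### What is new

The main contribution is a proof of (1) and (2) that needs none of the four items listed above. It gives a stronger statement.

**Theorem.** *Let $1<r\le s<\infty$. There is an effective constant $C_{r,s}$ such that, for all coprime $b$ and $y\ge1$ and all $f\in\ell^r(\mathbb Z)$,*
$$
\Big\|\sup_{N>y}\ \frac{\log (N/y)}{\log N}\Big(\frac Ny\Big)^{1/r-1/s}|A_{N,y,b}f|\Big\|_s\le C_{r,s}\|f\|_r .
$$

If $\eta>0$ and $N>y^{1+\eta}$, the ratio of logarithms is at least $\eta/(1+\eta)$. So $s=r'$ gives (1) and $s=r$ gives (2), both with $N_{r,y}=y^2$. Since $y^2\le\exp(2y^\delta/\delta)$, this contains both theorems of [GLMR] at full strength. One may also take $N_{r,y}=y^{1+\eta}$, with constants depending on $\eta$.

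### Method and credit

The operators are positive, so $\Lambda$ need only be majorised, not approximated. Selberg's sieve gives a majorant that is *exactly* a short sum of Ramanujan sums. Hence there are no minor arcs and no approximation errors. After the substitution $n=ym+b$, only denominators coprime to $y$ occur, and uniformity in $y$ is automatic.

The individual devices are known. The majorant is the enveloping sieve of Ramaré and Ruzsa [RR]. Green and Tao [GT, Proposition 3.1] used it in the same spirit to prove restriction estimates. The use of Hölder's inequality with divisor moments in Lemma 3(a) follows [B2], [GT] and [HKLY]. Treating one denominator at a time and then using orthogonality, as in Lemma 3(b), is the approach of [W] and [HW, §3]. We prove everything we need from these sources.

### Notation and tools

We write $e(t)=e^{2\pi it}$, $\mu$ for the Möbius function and $\tau$ for the divisor function. The letter $p$ denotes a prime. Implied constants depend only on the exponents involved and on $\varepsilon$, never on $y$ or $b$.

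Besides Hölder's inequality and Plancherel's theorem, we use three textbook facts.

1. **The divisor bound:** $\tau(n)\ll n^\varepsilon$ for every $\varepsilon>0$.
2. **The Hardy–Littlewood maximal theorem:** the operator $f\mapsto\sup_{J\ge0}\frac1{2J+1}\sum_{|j|\le J}|f(\cdot-j)|$ is bounded on $\ell^t(\mathbb Z)$ for $t>1$.
3. **Marcinkiewicz interpolation** [G, Theorem 1.3.2]: suppose a sublinear operator has norms $A_0,A_1$ on $\ell^{t_0},\ell^{t_1}$, and $1/r=(1-\theta)/t_0+\theta/t_1$ with $0<\theta<1$. Then its norm on $\ell^r$ is $\ll A_0^{1-\theta}A_1^\theta$.

Fix $y$ and $b$, with $1\le b\le y$ without loss of generality. Let $\mathcal S$ be the set of squarefree positive integers coprime to $y$.

## 2. The majorant

For $q\in\mathcal S$, the Ramanujan sum is
$$
c_q(n)=\sum_{\substack{a \bmod q\\ (a,q)=1}}e(an/q)=\prod_{p\mid q}\big(p\,\mathbf 1_{p\mid n}-1\big).
$$
The product formula follows from the Chinese remainder theorem. It shows that
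$$
|c_q(n)|\le (q,n)\le\sum_{d\mid q}d\,\mathbf 1_{d\mid n}.\tag{3}
$$

**Lemma 1.** *For every $R>1$ there is a nonnegative function on $\mathbb Z$ of the form*
$$
\beta_R=\sum_{q\in\mathcal S,\ q\le R^2}w_R(q)\,c_q,\qquad |w_R(q)|\le \frac{\tau(q)^3}{q},
$$
*such that $\beta_R(n)\ge\frac{\phi(y)}y\log R$ whenever $n$ has no prime factor $p\le R$.*

*Proof.* Put $u_q=c_q/\phi(q)$ and
$$
G=\sum_{h\in\mathcal S,\ h\le R}\frac1{\phi(h)},\qquad
\beta_R=\frac1G\Big(\sum_{d\in\mathcal S,\ d\le R}\mu(d)u_d\Big)^2 .
$$
If $n$ has no prime factor $p\le R$, then $c_d(n)=\mu(d)$ in this sum, so $\beta_R(n)=G$. For $h\in\mathcal S$, the number
$$
\frac{y}{\phi(y)\phi(h)}=\prod_{p\mid y}\Big(1+\frac1p+\cdots\Big)\prod_{p\mid h}\Big(\frac1p+\frac1{p^2}+\cdots\Big)
$$
is the sum of $1/j$ over those $j$ whose prime factors not dividing $y$ are exactly the prime factors of $h$. Hence $\frac y{\phi(y)}G\ge\sum_{j\le R}1/j\ge\log R$.

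It remains to expand the square. Since $u_p$ takes only the values $1$ and $-1/(p-1)$, we have $u_p^2=\frac1{p-1}+\frac{p-2}{p-1}u_p$. Applying this to each prime dividing $(d_1,d_2)$ gives
$$
u_{d_1}u_{d_2}=\sum_{h\mid(d_1,d_2)}\frac{\kappa(d_1,d_2,h)}{\phi(h)}\,u_{[d_1,d_2]/h},\qquad 0\le\kappa\le1,
$$
where $[d_1,d_2]$ is the least common multiple. Each index $q=[d_1,d_2]/h$ lies in $\mathcal S$ and is at most $R^2$.

For given $q$ and $h$ there are at most $\tau(q)^2$ pairs $(d_1,d_2)$, because $d_1/h$ and $d_2/h$ divide $q$. Summing $1/\phi(h)$ over $h\in\mathcal S$, $h\le R$ cancels the factor $1/G$. So the coefficient of $u_q$ in $\beta_R$ has absolute value at most $\tau(q)^2$. Finally, $1/\phi(q)\le\tau(q)/q$. ∎

## 3. Smooth averages along progressions

From now on $L$ ranges over $2,4,8,\dots$. Define the Fejér weight
$$
\psi_L(m)=\frac1L\Big(\frac{\sin(m/L)}{m/L}\Big)^2\quad(m\in\mathbb Z),\qquad\psi_L(0)=\frac1L .
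$$
It satisfies
$$
\frac1{2L}\mathbf 1_{[0,L]}(m)\le\psi_L(m)\le\frac4L\Big(1+\frac{|m|}L\Big)^{-2}.\tag{4}
$$
Since $\frac{\sin(m/L)}{m/L}=\pi L\int_{|\xi|\le1/(2\pi L)}e(m\xi)\,d\xi$, the Fourier transform of $\psi_L$ is supported within distance $1/(\pi L)$ of $0$ in $\mathbb R/\mathbb Z$.

**Lemma 2.** *For $d\in\mathcal S$ and $L\ge d$, let $P_{d,L}(m)=d\,\mathbf 1_{d\mid ym+b}\,\psi_L(m)$. Then, uniformly in $d$,*
$$
\|P_{d,L}\|_1\ll1,\qquad\Big\|\sup_{L\ge d}P_{d,L}*|f|\Big\|_t\ll\|f\|_t\quad(1<t<\infty).
$$

*Proof.* As $(d,y)=1$, the solutions of $d\mid ym+b$ are $m=m_0+dj$, $j\in\mathbb Z$, for some $0\le m_0<d$. Put $H=L/d\ge1$. By (4) and $m_0<L$,
$$
P_{d,L}(m_0+dj)\ll H^{-1}(1+|j|/H)^{-2}.
$$
The right side decreases in $|j|$ and has sum $O(1)$. This gives the first claim, and also
$$
P_{d,L}*|f|(x)\ll\sup_{J\ge0}\frac1{2J+1}\sum_{|j|\le J}|f(x-m_0-dj)|.
$$
Now apply the Hardy–Littlewood theorem on each residue class modulo $d$. ∎

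## 4. Two estimates for a block of denominators

Given $r>1$, fix an integer $k\ge2$ with $k'<r$. At scale $L$ we use the majorant with
$$
R=L^{1/(2k)},
$$
so that its denominators satisfy $q^k\le L$. For $Q=1,2,4,\dots$, write $q\sim Q$ if $q\in\mathcal S$ and $Q\le q<2Q$. Put
$$
B_{Q,L}(m)=\psi_L(m)\sum_{q\sim Q,\ q^k\le L}w_R(q)\,c_q(ym+b),\qquad B_Q^*f=\sup_L|B_{Q,L}*f| .
$$
By Lemma 1, the coefficients here are $O(Q^{\varepsilon-1})$, uniformly in $L$, and
$$
\sum_QB_{Q,L}(m)=\psi_L(m)\,\beta_R(ym+b)\ge0.\tag{5}
$$

**Lemma 3.** *For every $\varepsilon>0$:*

(a) $\;|B_{Q,L}*f|\ll Q^\varepsilon\,\big(\psi_L*|f|^{k'}\big)^{1/k'}$ *pointwise;*

(b) $\;\|B_Q^*f\|_2\ll Q^{\varepsilon-1/2}\|f\|_2$.

*Proof.* (a) Let $Z=\min(2Q,L^{1/k})$. Let $D(m)$ be the number of $d\in\mathcal S$ with $d\le Z$ and $d\mid ym+b$. Each $d$ has at most $Z/d$ multiples $q\le Z$, so (3) gives
$$
|B_{Q,L}(m)|\ll Q^{\varepsilon-1}\psi_L(m)\,Z\,D(m)\ll Q^\varepsilon\psi_L(m)D(m).
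$$
A $k$-tuple counted by $D(m)^k$ has a least common multiple $d\in\mathcal S$ with $d\mid ym+b$ and $d\le Z^k\le L$. Each such $d$ arises from at most $\tau(d)^k$ tuples. By Lemma 2 and the divisor bound,
$$
\sum_m\psi_L(m)D(m)^k\le\sum_{d\in\mathcal S,\ d\le Z^k}\frac{\tau(d)^k}d\,\|P_{d,L}\|_1\ll\sum_{d\le(2Q)^k}\frac{\tau(d)^k}d\ll Q^\varepsilon .
$$
Hölder's inequality with weight $\psi_L$ now gives (a), since $\varepsilon$ is arbitrary.

(b) For $q\sim Q$, put
$$
M_qf(x)=\sup_{L\ge q^2}\Big|\sum_m\psi_L(m)\,c_q(ym+b)\,f(x-m)\Big| .
$$
By (3), each kernel here is at most $\sum_{d\mid q}P_{d,L}$ in absolute value. So Lemma 2 gives $\|M_qf\|_2\ll\tau(q)\|f\|_2$.

Since $(y,q)=1$, the function $m\mapsto c_q(ym+b)$ is a linear combination of the characters $e(am/q)$ with $(a,q)=1$. Hence all the kernels defining $M_q$ have Fourier support in
$$
\Omega_q=\bigcup_{(a,q)=1}\Big[\frac aq-\frac1{\pi q^2},\ \frac aq+\frac1{\pi q^2}\Big]\subset\mathbb R/\mathbb Z .
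$$
Thus $M_qf=M_qf_q$, where $\widehat{f_q}=\mathbf 1_{\Omega_q}\widehat f$.

The sets $\Omega_q$, $q\sim Q$, are pairwise disjoint. Indeed, reduced fractions with distinct denominators $q_1,q_2\sim Q$ are at least $1/(q_1q_2)$ apart, while
$$
\frac1{\pi q_1^2}+\frac1{\pi q_2^2}=\frac{q_1/q_2+q_2/q_1}{\pi q_1q_2}\le\frac{5/2}{\pi q_1q_2}<\frac1{q_1q_2}.
$$
So $\sum_{q\sim Q}\|f_q\|_2^2\le\|f\|_2^2$ by Plancherel's theorem. Since $q^k\le L$ implies $q^2\le L$, the triangle and Cauchy–Schwarz inequalities give
$$
\|B_Q^*f\|_2\ll Q^{\varepsilon-1}\sum_{q\sim Q}\|M_qf_q\|_2\ll Q^{2\varepsilon-1}\sum_{q\sim Q}\|f_q\|_2\le Q^{2\varepsilon-1/2}\|f\|_2 .
$$
This proves (b). ∎

## 5. Proof of the Theorem

We may assume $f\ge0$. Put $\gamma=1/r-1/s\ge0$.

**Step 1: change variables.** Define
$$
K_L(m)=\frac{\phi(y)}{yL}\cdot\frac{\log L}{\log(yL)}\,\Lambda(ym+b)\quad\text{for }0\le m<L,
$$
and $K_L(m)=0$ otherwise. Given $N>y$, choose $L$ with $L/2<N/y\le L$. For $0\le a<y$, put $f^{(a)}(z)=f(yz+a-b)$. The function $\log v/\log(yv)$ is nondecreasing for $v>1$, so the substitution $n=ym+b$ gives
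$$
\frac{\log(N/y)}{\log N}\,A_{N,y,b}f(yz+a)\le2\,K_L*f^{(a)}(z).
$$
Also $\sum_a\|f^{(a)}\|_r^s\le\|f\|_r^s$, since $s\ge r$. It therefore suffices to prove that, for all $f\ge 0$,
$$
\Big\|\sup_LL^\gamma K_L*f\Big\|_s\ll\|f\|_r .\tag{6}
$$

**Step 2: majorise.** Let $E_L$ be the restriction of $K_L$ to those $m$ for which $ym+b$ is a power of a prime $p\le R$. At every other point of the support of $K_L$, the number $ym+b$ is at most $yL$ and has no prime factor $p\le R$. At such points Lemma 1 and (4) give
$$
K_L(m)\le\frac{\phi(y)}{yL}\log L=\frac{2k}L\cdot\frac{\phi(y)}y\log R\le4k\,\psi_L(m)\,\beta_R(ym+b).
$$
By (5), it follows that on all of $\mathbb Z$,
$$
K_L\le E_L+4k\sum_QB_{Q,L}.\tag{7}
$$

The powers of one prime contribute at most $\log(yL)$ to $\sum_{n\le yL}\Lambda(n)$. Hence $\|E_L\|_1\le R(\log L)/L\ll L^{-1/k'}$. Since $\gamma<1/r<1/k'$,
$$
\Big\|\sup_LL^\gamma E_L*f\Big\|_s\le\sum_LL^\gamma\|E_L\|_1\|f\|_s\ll\|f\|_s\le\|f\|_r .\tag{8}
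$$

**Step 3: sum the blocks.** Lemma 3(a), together with Lemma 2 for $d=1$, gives
$$
\|B_Q^*f\|_t\ll Q^\varepsilon\|f\|_t\qquad(k'<t<\infty).
$$
If $r\ne2$, fix such a $t$ with $r$ strictly between $t$ and $2$. This is possible because $k'<r$. Interpolating with Lemma 3(b) and taking $\varepsilon$ small, we get
$$
\|B_Q^*f\|_r\ll Q^{-\sigma}\|f\|_r\tag{9}
$$
for some $\sigma=\sigma(r)>0$. For $r=2$, this is Lemma 3(b) itself.

Next, $\|\psi_L\|_1\ll1$ and $\psi_L\le1/L$. So Lemma 3(a) and Hölder's inequality give, for every $\varepsilon>0$,
$$
|B_{Q,L}*f|\ll Q^\varepsilon(\psi_L*f^r)^{1/r}\le Q^\varepsilon L^{-1/r}\|f\|_r .
$$
As $\gamma=(1-r/s)/r$, we deduce the pointwise bound
$$
L^\gamma|B_{Q,L}*f|\ll(B_Q^*f)^{r/s}\,\big(Q^\varepsilon\|f\|_r\big)^{1-r/s}.
$$
The right side does not depend on $L$. Taking $\ell^s$ norms and using (9),
$$
\Big\|\sup_LL^\gamma|B_{Q,L}*f|\Big\|_s\ll Q^{\varepsilon-\sigma r/s}\|f\|_r .
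$$
With $\varepsilon=\sigma r/(2s)$, this is summable over $Q=1,2,4,\dots$. Together with (7) and (8), it proves (6). Every constant in the argument is effective. ∎

**Remark.** The factor $\log(N/y)/\log N$ in the Theorem is the one in the Brun–Titchmarsh inequality. Taking $s=r$ and letting $f$ be the indicator of a long interval gives
$$
\sum_{\substack{n<N\\ n\equiv b\ (\mathrm{mod}\ y)}}\Lambda(n)\ll\frac{N\log N}{\phi(y)\log(N/y)} .
$$
The factor cannot be omitted. If $y$ and $p$ are primes with $y<p<2y$, then $A_{2y,y,p}\mathbf 1_{\{0\}}(p)\ge\frac14\log y$.
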